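\documentclass{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{openproblem}[thm]{Open Problem}

\newcommand{\bG}{\bar{\Gamma}}
\newcommand{\GG}{\Gamma\bar{\Gamma}}
\newcommand{\bt}{\bar{\vartheta}}
\newcommand{\core}{\mathrm{core}}

\begin{document}

\begin{frontmatter}

\title{Every vertex-transitive complementary prism is a core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complementary prism $\GG$ of a graph $\Gamma$ on $n$ vertices consists of $\Gamma$, its complement $\bG$, and the matching between corresponding vertices. It is proved that $\GG$ is a core whenever the Lov\'asz numbers of $\Gamma$ and $\bG$ are both smaller than $\sqrt{n+1}$. No symmetry or regularity is required, and the threshold is sharp whenever $n+1$ is a square. In particular, $\GG$ is a core for every vertex-transitive self-complementary graph $\Gamma$, which solves an open problem of Orel. The proof rests on the bound $\vartheta(\overline{\GG})\geq n/\sqrt{n-1}$, which holds for all graphs with $n>1$ and is attained whenever $\GG$ is vertex-transitive. It is also shown that if $\Gamma$ is vertex-transitive, or strongly regular, or self-complementary, then $\GG$ is a core if and only if it has no homomorphism to $\Gamma$ and none to $\bG$. Deciding whether $\GG$ is a core is NP-hard for vertex-transitive graphs $\Gamma$ and coNP-complete for self-complementary ones.
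\end{abstract}

\end{frontmatter}

\section{Introduction}

A graph is a core if it has no endomorphisms other than automorphisms. Every finite graph is homomorphically equivalent to exactly one core, up to isomorphism, so cores are the natural representatives in problems about graph homomorphisms. Recognizing them is coNP-complete~\cite{HN}, and even strong symmetry seldom settles the matter. A typical theorem offers an alternative. For instance, nonedge-transitive graphs~\cite{CK} and strongly regular graphs~\cite{roberson} are either cores or have complete cores.

The complementary prism $\GG$, due to Haynes, Henning, Slater, and van der Merwe~\cite{haynes}, is built from a graph $\Gamma$ and its complement by joining the two copies of each vertex. The pentagon gives the Petersen graph. Orel~\cite{orel} showed that the vertex-transitive complementary prisms are exactly those of vertex-transitive self-complementary graphs, and that $K_2$ is the only Cayley graph among them. His main theorems state that $\GG$ is a core if $\Gamma$ is self-complementary and, in addition,
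\begin{itemize}
\item $\Gamma$ is strongly regular \cite[Theorem~5.7]{orel}, or
\item $\Gamma$ is vertex-transitive and is either a core or has a complete core \cite[Theorem~5.10]{orel}.
\end{itemize}
He reached the same conclusion for two classes of lexicographic products. These results were published in~\cite{orelJACO,orelAMC,orelADAM}; we follow the numbering of~\cite{orel}. Orel asked whether $\GG$ can fail to be a core for some vertex-transitive self-complementary graph $\Gamma$ \cite[Open Problem~5.12]{orel}. We know of no progress on this question beyond the cases just listed.

In this paper we show that the answer is negative. The reason is a criterion that applies to all graphs. Let $\vartheta$ be the Lov\'asz theta function. Theorem~\ref{thm-main} states that, for any graph $\Gamma$ on $n$ vertices,
\begin{equation}\label{e-main}
\max\{\vartheta(\Gamma),\vartheta(\bG)\}<\sqrt{n+1}\quad\Longrightarrow\quad \GG\ \textrm{is a core}.
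\end{equation}
The strict inequality cannot be relaxed whenever $n+1$ is a square. For a self-complementary graph that is vertex-transitive or strongly regular, the maximum in~\eqref{e-main} equals $\sqrt n$. Hence~\eqref{e-main} contains all of the above results on cores and solves the open problem. For these graphs we prove more: every homomorphism into $\GG$ from a complementary prism with at least as many vertices is an isomorphism (Corollary~\ref{cor-rigid}).

It is natural to ask what remains if $\Gamma$ has only one of the three properties of the pentagon that appear above. In general, the core of $\GG$ may differ from each of $\GG$, $\core(\Gamma)$, and $\core(\bG)$, even if $\Gamma$ and $\bG$ are connected and regular \cite[Example~5.3]{orel}. We prove that this never happens if $\Gamma$ is vertex-transitive, or strongly regular, or self-complementary (Theorem~\ref{thm-three}). As a consequence, the complementary prism of every self-complementary core is a core. On the other hand, if either vertex-transitivity or self-complementarity is dropped from Orel's problem, then no polynomial-time criterion decides whether $\GG$ is a core, unless $\mathrm{P}=\mathrm{NP}$.

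The theta function was already used in~\cite{orel} for strongly regular graphs, where it was estimated through the known spectrum of $\GG$. We use no spectral information. Instead, we refine the tensor product argument behind Lov\'asz's inequality $\vartheta(\Gamma)\vartheta(\bG)\geq n$~\cite{lovasz}. The matching edges supply one more vector that is orthogonal to Lov\'asz's $n$ tensors, and the resulting gain turns out to be exact for all vertex-transitive complementary prisms with $n>1$.

The rest of the paper has four sections. Section~\ref{sec-prelim} collects the tools. Section~\ref{sec-theta} contains the lower bound for the theta function and the cases of equality that we need (Theorems~\ref{thm-bound} and~\ref{thm-exact}). The results on cores are proved in Section~\ref{sec-core}, and the hardness results in Section~\ref{sec-hard}, which ends with an open problem. A reader who wants only the solution of Orel's problem may go from Corollary~\ref{cor-count} directly to Theorem~\ref{thm-main} and Corollary~\ref{cor-vt}.

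\section{Preliminaries}\label{sec-prelim}

The three subsections below concern graph homomorphisms, the theta function, and the complementary prism. All results in this section are known.

\subsection{Graphs and homomorphisms}

Graphs are finite and simple, and have at least one vertex unless we explicitly allow the null graph. We write $u\sim v$ for adjacency, and $\omega(\Gamma)$ and $\chi(\Gamma)$ for the clique number and the chromatic number. For $U\subseteq V(\Gamma)$, the subgraphs that $U$ induces in $\Gamma$ and $\bG$ are $\Gamma_U$ and $\bG_U$. The \emph{join} of several graphs is their disjoint union together with all edges between different summands. The Cartesian product is denoted by $\square$.

The symbol $\Gamma\to\Delta$ means that there is a \emph{homomorphism} from $\Gamma$ to $\Delta$, that is, a map of vertices that sends edges to edges. Each graph $\Gamma$ has an induced subgraph $\core(\Gamma)$ that is a core and satisfies $\Gamma\to\core(\Gamma)$. The homomorphism can be chosen to be a \emph{retraction}, i.e.\ to fix $\core(\Gamma)$ pointwise. Two graphs have isomorphic cores exactly when there are homomorphisms between them in both directions (see~\cite[Section~6.2]{GR}).

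An \emph{antimorphism} of $\Gamma$ is an isomorphism from $\Gamma$ onto $\bG$, and $\Gamma$ is \emph{self-complementary} if it has one. An antimorphism interchanges edges and nonedges, so its square is an automorphism. A regular graph is \emph{strongly regular} if there are constants $\lambda,\mu$ such that two distinct vertices have $\lambda$ common neighbors when they are adjacent and $\mu$ otherwise. This property passes to the complement.

Let $I$ and $J$ be the identity and the all-one matrix, let $\bullet$ be the entrywise product, and let $\langle M,N\rangle=\mathrm{tr}(M^\top N)$. A \emph{homogeneous coherent algebra} is a real matrix algebra $\mathcal A$ that contains $I$ and $J$, is closed under transposition and $\bullet$, and consists of matrices with constant diagonal. Each $M\in\mathcal A$ has constant row sums, since these form the diagonal of $MJ$. A graph \emph{belongs} to $\mathcal A$ if its adjacency matrix $A$ does. A vertex-transitive graph belongs to such an algebra, namely to the commutant of its automorphism group. So does a strongly regular graph, for which we take the span of $I,A,J$.

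\subsection{The Lov\'asz theta function}

A \emph{$t$-representation} of $\Gamma$ consists of unit vectors $c$ and $x_v$, $v\in V(\Gamma)$, in some space $\mathbb R^d$ such that
$$x_u^\top x_v=0\quad\textrm{if}\ u\sim v,\qquad\qquad c^\top x_v\geq \frac1{\sqrt t}\quad\textrm{for all}\ v.$$
The least $t$ for which it exists is denoted by $\bt(\Gamma)$. In the notation of Lov\'asz~\cite{lovasz} we have $\bt(\Gamma)=\vartheta(\bG)$. Composing a homomorphism with a representation gives a representation, and therefore
\begin{equation}\label{e-mono}
\Gamma\to\Delta\quad\Longrightarrow\quad\bt(\Gamma)\leq\bt(\Delta).
\end{equation}
We use~\eqref{e-mono} throughout, along with the bounds $\omega(\Gamma)\leq\bt(\Gamma)\leq\chi(\Gamma)$.

The inequality in Lemma~\ref{lemma-product} and the equality for vertex-transitive graphs are \cite[Corollary~2, Theorem~8]{lovasz}. The extension to coherent algebras is from~\cite{thetas}.

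\begin{lemma}\label{lemma-product}
If $\Gamma$ has $n$ vertices, then $\bt(\Gamma)\bt(\bG)\geq n$. Equality holds if $\Gamma$ belongs to a homogeneous coherent algebra.
\end{lemma}

The first two claims of the next lemma can be found in~\cite{knuth}, and the third in~\cite{GRSS}. The corresponding three claims for $\chi$ are classical (see~\cite{GRSS} for the product).

\begin{lemma}\label{lemma-operations}
The value of $\bt$ on the join of $\Gamma$ and $\Delta$ is $\bt(\Gamma)+\bt(\Delta)$. Its value on their disjoint union, and also on $\Gamma\,\square\,\Delta$, is $\max\{\bt(\Gamma),\bt(\Delta)\}$.
\end{lemma}

Lemma~\ref{lemma-gram} is needed only in Theorem~\ref{thm-exact}.

\begin{lemma}\label{lemma-gram}
Let $M$ be a positive semidefinite matrix indexed by the $n$ vertices of $\Gamma$. Suppose that $M$ has unit diagonal, vanishes on the edges of $\Gamma$, and has all row sums equal to $\rho>0$. Then $\bt(\Gamma)\leq n/\rho$.
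\end{lemma}
\begin{proof}
Write $M$ as the Gram matrix of unit vectors $x_v$. Then $c=(n\rho)^{-1/2}\sum_v x_v$ is a unit vector, and $c^\top x_v=\sqrt{\rho/n}$ for all $v$.
\end{proof}

\subsection{Complementary prism}

The graph $\GG$ has the vertex set $W_1\cup W_2$, where $W_i=V(\Gamma)\times\{i\}$. The sets $W_1$ and $W_2$ induce copies of $\Gamma$ and $\bG$, respectively, and the only other edges are $\{(v,1),(v,2)\}$ for $v\in V(\Gamma)$. If $\Gamma$ has $n$ vertices, then $\GG$ has $\binom{n+1}{2}$ edges. An automorphism $\varphi$ and an antimorphism $\sigma$ of $\Gamma$ give rise to the automorphisms
\begin{equation}\label{e-auto}
(v,i)\mapsto(\varphi(v),i)\qquad\textrm{and}\qquad (v,i)\mapsto(\sigma(v),3-i)
\end{equation}
of $\GG$.

We rely on the following part of Orel's structural lemma \cite[Lemma~5.1]{orel} (see also~\cite{orelJACO}). The graphs $K_2$ and $\overline{K_2}$, which are excluded there, do not satisfy the assumption below, because their complementary prism is a path.

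\begin{lemma}\label{lemma-orel}
Suppose that $\GG$ is not a core, $\GG\not\to\Gamma$, and $\GG\not\to\bG$. Let $\Psi$ be a retraction of $\GG$ onto its core $C$. After interchanging $\Gamma$ and $\bG$ if necessary, $V(\Gamma)$ is a disjoint union of sets $V_1\neq\emptyset$, $V_2\neq\emptyset$, and $V_3$ such that:
\begin{enumerate}
\item[(a)] $V(C)=(V_2\times\{1\})\cup((V_1\cup V_2)\times\{2\})$;
\item[(b)] no edge of $\Gamma$ joins $V_1$ to $V_2$;
\item[(c)] some vertex $w\in V_2$ has all its $\Gamma$-neighbors in $V_2$;
\item[(d)] if $v\in V_1\cup V_3$, then $\Psi(v,2)\in V_1\times\{2\}$ and $\Psi(v,1)\in (V_1\cup V_2)\times\{2\}$.
\end{enumerate}
\end{lemma}

\section{The theta function of a complementary prism}\label{sec-theta}

Since $\GG$ contains both $\Gamma$ and $\bG$, Lemma~\ref{lemma-product} gives $\bt(\GG)\geq\sqrt n$. In this section we determine how much the matching edges must add to this bound.

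\begin{thm}\label{thm-bound}
Let $\Gamma$ be any graph on $n\geq2$ vertices. Then
\begin{equation}\label{e-bound}
\bt(\GG)\geq\frac{n}{\sqrt{n-1}}.
\end{equation}
Moreover, if $n\geq3$ and $t=n/\sqrt{n-1}$, then every $t$-representation of $\GG$ assigns distinct vectors to distinct vertices.
\end{thm}
\begin{proof}
Take a $t$-representation of $\GG$ in $\mathbb R^d$, for any $t$. Let $x_v$ and $y_v$ be the vectors of $(v,1)$ and $(v,2)$, and put $E_v=x_vy_v^\top$. Two distinct vertices $u,v$ are adjacent in $\Gamma$ or in $\bG$, so
$$\langle E_u,E_v\rangle=(x_u^\top x_v)(y_u^\top y_v)=0.$$
Hence the $n$ matrices $E_v$ are orthonormal. Let $\Pi$ be the orthogonal projection onto the span of the vectors $x_v$, and let $r\leq n$ be its rank. Then $\langle\Pi,\Pi\rangle=r$, and the matching edges yield
$$\langle\Pi,E_v\rangle=x_v^\top\Pi y_v=x_v^\top y_v=0 .$$
Put $M=\Pi cc^\top$ and $p=c^\top\Pi c$. Then $0<p\leq1$ and
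$$\langle M,M\rangle=p=\langle M,\Pi\rangle,\qquad \langle M,E_v\rangle=(c^\top x_v)(c^\top y_v)\geq\frac1t .$$
Bessel's inequality for the orthonormal system formed by $\Pi/\sqrt r$ and the matrices $E_v$ implies that
\begin{equation}\label{e-chain}
\frac{n}{t^2}\leq\sum_v\langle M,E_v\rangle^2\leq p-\frac{p^2}{r}\leq p-\frac{p^2}{n}\leq1-\frac1n .
\end{equation}
In the last step the difference of the two sides is $(1-p)(1-\frac{1+p}{n})$, which is nonnegative since $n\geq2$. This proves~\eqref{e-bound}.

Now let $n\geq3$ and $t=n/\sqrt{n-1}$. Then equality holds throughout~\eqref{e-chain}. Thus $p=1$, that is, $\Pi c=c$. Further, $r=n$, so the vectors $x_v$ are linearly independent, and $c^\top x_v=c^\top y_v=t^{-1/2}$ for all $v$. Equality in Bessel's inequality means that
\begin{equation}\label{e-expansion}
cc^\top=\frac1t\sum_v x_vy_v^\top+\frac1n\Pi .
\end{equation}
Applying~\eqref{e-expansion} to $c$ gives $(1-\frac1n)c=t^{-3/2}\sum_vx_v$, or equivalently $t^{-1/2}c=\frac1n\sum_vx_v$. Applying~\eqref{e-expansion} to $x_u$ therefore gives
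$$\frac1n\sum_vx_v=\frac1t\sum_v(y_v^\top x_u)x_v+\frac1nx_u .$$
By linear independence,
\begin{equation}\label{e-cross}
x_u^\top y_v=\left\{\begin{array}{ll}0&\textrm{if}\ u=v,\\ 1/\sqrt{n-1}&\textrm{if}\ u\neq v.\end{array}\right.
\end{equation}
Neither value equals $1$, so $x_u\neq y_v$ for all $u,v$. The matrix with entries~\eqref{e-cross} has distinct rows and distinct columns, so $x_u\neq x_v$ and $y_u\neq y_v$ whenever $u\neq v$.
\end{proof}

In Section~\ref{sec-core} we apply the bound in the following form.

\begin{cor}\label{cor-count}
Let $\Lambda$ be a possibly null graph on $m$ vertices and let $\Delta$ be a graph. If $\Lambda\bar\Lambda\to\Delta$, then $m\leq\bt(\Delta)^2-1$. The inequality is strict if $m\geq1$.
\end{cor}
\begin{proof}
For $m=0$ use $\bt(\Delta)\geq1$. For $m=1$ the graph $\Delta$ has an edge, so $\bt(\Delta)\geq2$. For $m\geq2$, Theorem~\ref{thm-bound} gives $\bt(\Delta)^2\geq m^2/(m-1)>m+1$.
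\end{proof}

Next we show that~\eqref{e-bound} is attained by every vertex-transitive complementary prism with $n>1$. The optimal representation is found by maximizing a determinant, a device that is familiar from positive definite matrix completion~\cite{GJSW}.

\begin{thm}\label{thm-exact}
Let $\Gamma$ be a self-complementary graph on $n>1$ vertices that is vertex-transitive, or strongly regular, or more generally belongs to a homogeneous coherent algebra $\mathcal A$. Then
$$\bt(\GG)=\frac{n}{\sqrt{n-1}}\qquad\textrm{and}\qquad\vartheta(\GG)=2\sqrt{n-1}.$$
\end{thm}
\begin{proof}
Let $\mathcal K(\Gamma)$ be the convex set of all symmetric positive definite matrices that have unit diagonal and vanish on the edges of $\Gamma$. The function
$$f(M)=\log\det M+n(n-2)\log\langle J,M\rangle$$
is strictly concave on the positive definite cone, with gradient
$$\nabla f(M)=M^{-1}+\frac{n(n-2)}{\langle J,M\rangle}J .$$
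The set $\mathcal K(\Gamma)\cap\mathcal A$ is bounded and contains $I$. The remaining points of its closure are singular matrices, at which the polynomial $e^f$ vanishes. Hence $f$ attains its maximum over $\mathcal K(\Gamma)\cap\mathcal A$ at some matrix $P$. Let $p>0$ be the common row sum of $P$. Since $P^{-1}$ is a polynomial in $P$, the positive definite matrix
$$D=\nabla f(P)=P^{-1}+\frac{n-2}{p}J$$
lies in $\mathcal A$. If $\bar A$ is the adjacency matrix of $\bG$, then $P+\varepsilon (D\bullet\bar A)\in\mathcal K(\Gamma)\cap\mathcal A$ for all small $|\varepsilon|$. By maximality, $0=\langle D,D\bullet\bar A\rangle=\langle D\bullet\bar A,D\bullet\bar A\rangle$. That is, $D$ vanishes on the edges of $\bG$.

We have $PD=I+(n-2)J$. As $P_{vu}D_{uv}=0$ for $u\neq v$, the diagonal of this equation reads $D_{vv}=n-1$. Consequently, $Q=D/(n-1)$ is in $\mathcal K(\bG)$ and
\begin{equation}\label{e-PQ}
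PQ=QP=\frac{I+(n-2)J}{n-1}.
\end{equation}
If $q$ is the row sum of $Q$, then~\eqref{e-PQ} implies that $pq=n-1$ and
\begin{equation}\label{e-gradQ}
\nabla f(Q)=Q^{-1}+\frac{n-2}{q}J=Q^{-1}\big(I+(n-2)J\big)=(n-1)P .
\end{equation}

A difference of two members of $\mathcal K(\Gamma)$ is supported on the edges of $\bG$, so it is orthogonal to $\nabla f(P)$. By strict concavity, $P$ is the unique maximizer of $f$ on the whole of $\mathcal K(\Gamma)$. In the same way,~\eqref{e-gradQ} shows that $Q$ is the unique maximizer on $\mathcal K(\bG)$. Conjugation by the permutation matrix of an antimorphism preserves $f$ and carries $\mathcal K(\Gamma)$ onto $\mathcal K(\bG)$. It must carry $P$ to $Q$, and therefore
$$p=q=\sqrt{n-1}.$$

Put $L=(J-I)/p$ and consider the following two matrices, whose blocks are indexed by $W_1$ and $W_2$:
$$M_1=\begin{pmatrix}P&L\\ L&Q\end{pmatrix},\qquad M_2=\begin{pmatrix}Q&I/p\\ I/p&P\end{pmatrix}.$$
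The matrix $L$ commutes with $P$, and $L^2=PQ$ by~\eqref{e-PQ}. Together with~\eqref{e-gradQ}, this shows that the Schur complements of the upper left blocks are
$$Q-LP^{-1}L=0\qquad\textrm{and}\qquad P-\frac{Q^{-1}}{n-1}=\frac{n-2}{(n-1)q}J .$$
Hence $M_1$ and $M_2$ are positive semidefinite, and both have unit diagonal. The matrix $M_1$ vanishes on the edges of $\GG$ and has row sums $2p$. The matrix $M_2$ vanishes on the edges of the complement of $\GG$ and has row sums $p+1/p=n/p$. Lemma~\ref{lemma-gram} gives $\bt(\GG)\leq n/p$ and $\vartheta(\GG)\leq2p$. The product of the two bounds is $2n$, so both are attained by Lemma~\ref{lemma-product}.
\end{proof}

\begin{remark}
For $n=5$ we recover the values $5/2$ and $4$ of the Petersen graph. The Paley graphs show that~\eqref{e-bound} is optimal for every prime power $n\equiv1\pmod4$.
\end{remark}

\section{The core of $\GG$}\label{sec-core}

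We begin with the criterion for arbitrary graphs and its consequences. Afterwards we turn to graphs that have just one of the three properties from the introduction.

\begin{thm}\label{thm-main}
Let $\Gamma$ be any graph on $n$ vertices. If $\GG$ is not a core, then
$$\max\{\vartheta(\Gamma),\vartheta(\bG)\}\geq\sqrt{n+1}.$$
Equality holds for some such graph $\Gamma$ if and only if $n+1$ is a square.
\end{thm}
\begin{proof}
Put $t=\max\{\bt(\Gamma),\bt(\bG)\}$, which is the maximum in the statement. If $\GG\to\Gamma$ or $\GG\to\bG$, then $n<t^2-1$ by Corollary~\ref{cor-count}. Otherwise we may assume the conclusion of Lemma~\ref{lemma-orel}. Denote
$$t_1=\bt(\bG_{V_1}),\qquad t_2=\bt(\bG_{V_2}).$$
By~(b), $\bG$ contains the join of $\bG_{V_1}$ and $\bG_{V_2}$. Lemma~\ref{lemma-operations} yields
\begin{equation}\label{e-join}
t_1+t_2\leq t.
\end{equation}
By~(d), the set $V_1\cup V_3$ is the disjoint union of the possibly empty sets
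$$R_i=\{v\in V_1\cup V_3:\Psi(v,1)\in V_i\times\{2\}\}\qquad(i=1,2).$$
We bound $|R_1|$, $|R_2|$, and $|V_2|$ in turn. The retraction $\Psi$ maps the whole set $R_1\times\{1,2\}$ into $V_1\times\{2\}$. Hence the complementary prism of $\Gamma_{R_1}$ has a homomorphism to $\bG_{V_1}$, and Corollary~\ref{cor-count} gives
\begin{equation}\label{e-R1}
|R_1|\leq t_1^2-1.
\end{equation}
The restrictions of $\Psi$ to $R_2\times\{1\}$ and $R_2\times\{2\}$ show that $\Gamma_{R_2}\to\bG_{V_2}$ and $\bG_{R_2}\to\bG_{V_1}$. Lemma~\ref{lemma-product}, applied to $\Gamma_{R_2}$ (if $R_2\neq\emptyset$) and to $\Gamma_{V_2}$, now gives
\begin{equation}\label{e-R2}
|R_2|\leq t_1t_2\qquad\textrm{and}\qquad |V_2|\leq t\,t_2 .
\end{equation}
From \eqref{e-join}--\eqref{e-R2} we obtain
\begin{equation}\label{e-total}
n+1\leq t_1(t_1+t_2)+t\,t_2\leq t(t_1+t_2)\leq t^2,
\end{equation}
as required.

Suppose that $t^2=n+1$. Then we are in the case of Lemma~\ref{lemma-orel}, and \eqref{e-join}--\eqref{e-total} are equalities. Corollary~\ref{cor-count} forces $R_1=\emptyset$, so $t_1=1$ and $t_2=|R_2|$. Thus $t=1+|R_2|$ is an integer and $n+1$ is a square.

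Conversely, let $n=k^2-1$ with $k\geq2$. Let $\Gamma$ be the disjoint union of $k-1$ copies of $K_k$ and one copy of $K_{k-1}$. Both $\Gamma$ and $\bG$ have clique number and chromatic number $k$, so $t=k$. Let $z_1,\ldots,z_{k-1}$ be the vertices of $K_{k-1}$, and choose a vertex $w_i$ in the $i$-th copy of $K_k$. Consider the map
$$(z_i,1)\mapsto(w_i,2),\qquad (z_i,2)\mapsto(z_1,2)\qquad(1\leq i\leq k-1),$$
which fixes all other vertices of $\GG$. The vertices $z_1,w_1,\ldots,w_{k-1}$ form a clique in $\bG$, and all $z_i$ have the same neighbors in $\bG$. Hence the map is an endomorphism. Its image misses $(z_1,1)$, so $\GG$ is not a core.
\end{proof}

We can now answer \cite[Open Problem~5.12]{orel}.

\begin{cor}\label{cor-vt}
Let $\Gamma$ be a self-complementary graph that is vertex-transitive or, more generally, belongs to a homogeneous coherent algebra. Then $\GG$ is a core. In particular, every vertex-transitive complementary prism is a core.
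\end{cor}
\begin{proof}
By Lemma~\ref{lemma-product}, $\vartheta(\Gamma)=\vartheta(\bG)=\sqrt n$, so Theorem~\ref{thm-main} applies. For the last claim, recall from \cite[Corollary~3.8]{orel} that vertex-transitivity of $\GG$ forces $\Gamma$ to be vertex-transitive and self-complementary.
\end{proof}

\begin{exa}
Corollary~\ref{cor-vt} covers the lexicographic product of any number of vertex-transitive self-complementary graphs, and hence the three cases left open at the end of~\cite{orel}. Theorem~\ref{thm-main} also applies to many irregular graphs. Arrange $k^2$ vertices in a square array, make each row a clique and each column an independent set, and choose the remaining adjacencies arbitrarily. The resulting graph satisfies $\chi(\Gamma)=\chi(\bG)=k$, so $\GG$ is a core.
\end{exa}

The equality case in Section~\ref{sec-theta} yields a stronger statement than Corollary~\ref{cor-vt}, with a proof that does not depend on Lemma~\ref{lemma-orel}. The idea of detecting cores through the injectivity of optimal vector colorings comes from~\cite{vector}.

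\begin{cor}\label{cor-rigid}
Let $\Gamma$ be as in Theorem~\ref{thm-exact} and let $\Lambda$ be any graph on $m\geq n$ vertices. Then every homomorphism from $\Lambda\bar\Lambda$ to $\GG$ is an isomorphism.
\end{cor}
\begin{proof}
Since $\Gamma$ is self-complementary, $n\geq4$. Let $\Phi$ be such a homomorphism and let $t=n/\sqrt{n-1}$. By Theorem~\ref{thm-exact}, $\GG$ has a $t$-representation. Its composition with $\Phi$ is a $t$-representation of $\Lambda\bar\Lambda$. The function $m/\sqrt{m-1}$ is strictly increasing for $m\geq2$, so Theorem~\ref{thm-bound} implies that $m=n$ and that the composition is injective. Hence $\Phi$ is bijective. Both graphs have $\binom{n+1}{2}$ edges, so $\Phi$ is an isomorphism.
\end{proof}

Orel excluded the situation of Lemma~\ref{lemma-orel} when $\GG$ is regular and, with a few small exceptions, when its core is regular \cite[Corollaries~5.4,~5.6]{orel}. The next theorem excludes it for three classes in which $\GG$ is usually irregular. As in Welzl's proof that cores inherit vertex-transitivity~\cite{welzl}, we compose automorphisms with a retraction.

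\begin{thm}\label{thm-three}
Let $\Gamma$ be vertex-transitive, or strongly regular, or self-complementary. Then $\GG$ is a core if and only if $\GG\not\to\Gamma$ and $\GG\not\to\bG$. Consequently, $\core(\GG)$ is isomorphic to one of $\GG$, $\core(\Gamma)$, $\core(\bG)$.
\end{thm}
\begin{proof}
A homomorphism from $\GG$ to $\Gamma$ or to $\bG$ provides a nonsurjective endomorphism, and shows that $\GG$ has the same core as the target. It remains to prove that the situation of Lemma~\ref{lemma-orel} cannot occur. Suppose that it does. All three classes are closed under complementation, so we may assume (a)--(d).

Let $v\in V_2$. By (a) and (d), the only preimage of $(v,1)$ under $\Psi$ is $(v,1)$ itself. If $\Phi$ is any automorphism of $\GG$, then the restriction of $\Psi\circ\Phi^{-1}$ to $C$ is an endomorphism of the core $C$. It is surjective, so it takes the value $(v,1)$. Therefore $\Phi(v,1)\in V(C)$. For the automorphisms~\eqref{e-auto} this means that
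\begin{equation}\label{e-invariant}
\varphi(V_2)\subseteq V_2\qquad\textrm{and}\qquad\sigma(V_2)\subseteq V_1\cup V_2
\end{equation}
for every automorphism $\varphi$ and every antimorphism $\sigma$ of $\Gamma$.

\medskip\noindent{\bf Case 1.} Let $\Gamma$ be vertex-transitive. Then~\eqref{e-invariant} gives $V_2=V(\Gamma)$, which contradicts $V_1\neq\emptyset$.

\medskip\noindent{\bf Case 2.} Let $\Gamma$ be strongly regular. Take $z\in V_1$ and the vertex $w$ from~(c). By (b) and (c), they are nonadjacent and have no common neighbor. Hence $\mu=0$, so $\Gamma$ is a disjoint union of complete graphs of equal order. It is vertex-transitive, and Case~1 applies.

\medskip\noindent{\bf Case 3.} Let $\Gamma$ have an antimorphism $\sigma$. Suppose that $\sigma(v)\in V_1$ for some $v\in V_2$. By~(b), $\{v,\sigma(v)\}$ is a nonedge of $\Gamma$, so $\{\sigma(v),\sigma^2(v)\}$ is an edge. But $\sigma^2$ is an automorphism, so $\sigma^2(v)\in V_2$, which contradicts~(b). It follows from~\eqref{e-invariant} that $\sigma(V_2)=V_2$. The vertex $w$ has no neighbor outside $V_2$. Hence $\sigma(w)\in V_2$ is adjacent to every vertex outside $V_2$, which contradicts~(b) again.
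\end{proof}

For the first two classes, the theta function removes one of the three candidates.

\begin{cor}\label{cor-two}
Let $\Gamma$ be vertex-transitive or strongly regular, and choose the notation so that $\bt(\bG)\leq\bt(\Gamma)$. Then $\GG$ is a core if and only if $\GG\not\to\Gamma$. In particular, $\GG$ is a core unless $\bG\to\Gamma$ and $\Gamma\not\to\bG$.
\end{cor}
\begin{proof}
Lemma~\ref{lemma-product} gives $\bt(\bG)\leq\sqrt n$, so $\GG\not\to\bG$ by Corollary~\ref{cor-count}. The first claim follows from Theorem~\ref{thm-three}. If $\GG\to\Gamma$, then $\bG\to\Gamma$ by restriction, while $\Gamma\to\bG$ would imply $\GG\to\bG$.
\end{proof}

\begin{exa}
In the exceptional case of Corollary~\ref{cor-two}, the answer is not determined by the order and the cores of $\Gamma$ and $\bG$. Let $\Gamma$ be either the union of two disjoint triangles or $\overline{C_6}$. In both cases $\core(\Gamma)\cong K_3$ and $\core(\bG)\cong K_2$, so $\GG$ is a core exactly when it is not $3$-colorable. For the two triangles, each triangle uses all three colors, so neither side of $\bG\cong K_{3,3}$ is monochromatic. This requires four colors, and $\GG$ is a core. For $\overline{C_6}$, list the vertices in the order of the hexagon, and color $W_1$ by $0,0,1,1,2,2$ and $W_2$ by $1,2,0,2,1,0$. This coloring is proper, so $\GG$ is not a core.
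\end{exa}

For the third class we find that vertex-transitivity is not needed in one half of \cite[Theorem~5.10]{orel}.

\begin{cor}\label{cor-sc}
If $\Gamma$ is a self-complementary core, then $\GG$ is a core.
\end{cor}
\begin{proof}
Otherwise Theorem~\ref{thm-three} provides a homomorphism $\Phi:\GG\to\Gamma$. The map $v\mapsto\Phi(v,1)$ is an automorphism of $\Gamma$. After composing with its inverse, we may assume that $\Phi(v,1)=v$ for all $v$. The map $\sigma(v)=\Phi(v,2)$ is a homomorphism between the isomorphic cores $\bG$ and $\Gamma$, so it is an antimorphism. The matching edges give $v\sim\sigma(v)$ in $\Gamma$ for all $v$. Then $\sigma$ maps the edge $\{v,\sigma(v)\}$ to the edge $\{\sigma(v),\sigma^2(v)\}$, a contradiction.
\end{proof}

\section{The complexity of deciding whether $\GG$ is a core}\label{sec-hard}

Theorem~\ref{thm-three} reduces our question to the existence of a homomorphism onto one half of the prism. We now show that, unless $\mathrm P=\mathrm{NP}$, this condition cannot be replaced by an efficiently testable one, either for vertex-transitive or for self-complementary graphs. In both propositions the input is promised to lie in the stated class.

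We use two known facts. Computing the chromatic number of a circulant graph is NP-hard~\cite{CGV} (see also~\cite{rooney}), whereas $\bt$ can be computed to any fixed additive accuracy in polynomial time~\cite{GLS}.

\begin{prop}\label{prop-hard-vt}
For vertex-transitive graphs $\Gamma$, deciding whether $\GG$ is a core is NP-hard under polynomial-time Turing reductions.
\end{prop}
\begin{proof}
Let $F$ be a circulant graph on $m$ vertices and let $1\leq k\leq m$. It suffices to decide whether $\chi(F)\leq k$ with at most one query. Compute $\bt(F)$ with error at most $\frac1{10}$. If the result exceeds $k+\frac1{10}$, then $\chi(F)\geq\bt(F)>k$. Hence we may assume that $\bt(F)\leq k+\frac15$.

Let $H=K_k\,\square\,F$, let $\Delta$ be the join of $2m$ copies of $H$, and let $\bG$ be the disjoint union of $2k+1$ copies of $\Delta$. Then $\Gamma$ is the join of $2k+1$ copies of $\bar\Delta$. It is vertex-transitive and has $n=4m^2k(k+\frac12)$ vertices. By Lemma~\ref{lemma-operations},
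$$\bt(\bG)\leq2m\left(k+\tfrac15\right)<\sqrt n,$$
so $\GG\not\to\bG$ by Corollary~\ref{cor-count}. Since $m$ cliques cover $H$, we have $\chi(\bar\Delta)=\chi(\bar H)\leq m$. Moreover, $\chi(H)=\max\{k,\chi(F)\}$ and $\chi(\Delta)=2m\chi(H)$.

If $\chi(F)>k$, then $\chi(\bG)\geq2m(k+1)>(2k+1)m\geq\chi(\Gamma)$. Hence $\GG\not\to\Gamma$, and $\GG$ is a core by Theorem~\ref{thm-three}.

If $\chi(F)\leq k$, then the $k$-colorable graph $H$ has an independent set of size $m$, so $\omega(\Gamma)=(2k+1)m$. Split $(2k+1)m$ colors into $2k+1$ palettes of size $m$. Color the $j$-th copy of $\bar\Delta$ in $W_1$ from the $j$-th palette, and the $j$-th copy of $\Delta$ in $W_2$ with the remaining $2km$ colors. This shows that $\GG\to K_{(2k+1)m}\to\Gamma$, so $\GG$ is not a core.
\end{proof}

In contrast with Corollary~\ref{cor-sc}, the other half of \cite[Theorem~5.10]{orel} does need vertex-transitivity, as \cite[Example~5.5]{orel} shows. The next result says that the exceptions are hard to recognize. Its proof uses the standard construction of self-complementary graphs from a path on four vertices (cf.~\cite{farrugia}).

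\begin{prop}\label{prop-hard-sc}
For self-complementary graphs $\Gamma$ with a complete core, deciding whether $\GG$ is a core is coNP-complete.
\end{prop}
\begin{proof}
A nonbijective endomorphism certifies a negative answer. For hardness we reduce from $3$-colorability. Given a graph $F$ on $m$ vertices, put $s=2m+3$, and let $\Lambda$ be the disjoint union of $\bar F$ and $s+m$ copies of $K_{2s}$. Then $\bar\Lambda$ is the join of $F$ and $s+m$ independent sets, which we call \emph{parts}. We have $\omega(\Lambda)=\chi(\Lambda)=2s$ and $\chi(\bar\Lambda)\leq s+2m\leq2s$. Call a pair $(S,T)$ of $2s$-element sets \emph{admissible} if $\Lambda\bar\Lambda$ has a proper coloring that uses colors from $S$ on $\Lambda$ and colors from $T$ on $\bar\Lambda$.

\medskip\noindent{\bf Claim 1.} If $(S,T)$ is admissible and $|S\cap T|\geq s$, then $\chi(F)\leq3$.

Each copy of $K_{2s}$ uses all colors of $S$, so the color of a monochromatic part lies in $T\setminus S$. The parts and $F$ use pairwise disjoint sets of colors. Hence at most $s$ parts are monochromatic, and the parts use at least $2(s+m)-s=2s-3$ colors. At most three colors remain for $F$.

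\medskip\noindent{\bf Claim 2.} If $\chi(F)\leq3$ and $|S\cap T|=s$, then $(S,T)$ is admissible.

Color each copy of $K_{2s}$ by $S$, and color $\bar F$ injectively from $S\setminus T$. Give $s$ of the parts one color each from $T\setminus S$. Reserve two colors of $S\cap T$ for each of the other $m$ parts, so that each of their vertices can avoid the color of its neighbor in $\Lambda$. The last three colors of $S\cap T$ suffice for $F$.

\medskip
Let $\Gamma$ consist of blocks $B_1,B_2,B_3,B_4$ that induce $\bar\Lambda,\Lambda,\Lambda,\bar\Lambda$, respectively, together with all edges between consecutive blocks. Its complement has the same description with the blocks in the order $B_3,B_1,B_4,B_2$. Thus $\Gamma$ is self-complementary, and $\omega(\Gamma)=\chi(\Gamma)=4s$. By Theorem~\ref{thm-three}, $\GG$ fails to be a core if and only if it is $4s$-colorable.

In a $4s$-coloring of $\GG$, the sets $B_2\times\{1\}$ and $B_3\times\{1\}$ use complementary sets $S$ and $S^c$ of $2s$ colors each. Likewise, $B_1\times\{2\}$ and $B_4\times\{2\}$ use complementary sets $T$ and $T^c$ of $2s$ colors each. The colors of all eight blocks are then confined as follows:
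\begin{center}
\begin{tabular}{c|cccc}
&$B_1$&$B_2$&$B_3$&$B_4$\\ \hline
$W_1$&$S^c$&$S$&$S^c$&$S$\\
$W_2$&$T$&$T$&$T^c$&$T^c$
\end{tabular}
\end{center}
Conversely, these restrictions take care of all edges between different sets $B_i\times\{1,2\}$. Hence $\GG$ is $4s$-colorable if and only if the pairs
$$(T,S^c),\quad(S,T),\quad(S^c,T^c),\quad(T^c,S)$$
are all admissible for some $S$ and $T$. If they are, then one of $|T\cap S^c|$ and $|S\cap T|$ is at least $s$, and $\chi(F)\leq3$ by Claim~1. If $\chi(F)\leq3$, choose $S,T$ with $|S\cap T|=s$. Then all four intersections have size $s$, and Claim~2 applies. So $\GG$ is a core if and only if $\chi(F)>3$.
\end{proof}

We have no corresponding result for strongly regular graphs. Corollary~\ref{cor-two} leaves two candidates for the core of $\GG$, and in general we do not know how to choose between them.

\begin{openproblem}
For which strongly regular graphs $\Gamma$ is there a homomorphism from $\GG$ to $\Gamma$?
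\end{openproblem}

\end{document}
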